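\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\St}{{\rm St}}
\newcommand{\proj}{{\rm proj}}
\title[Uniform hyperbolicity of Coxeter complexes and buildings]{On the uniform hyperbolicity of Coxeter complexes and buildings and the normal subgroups of Coxeter groups of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that there is a single constant $\delta$ such that the $1$-skeleton of every Coxeter complex, and of every building, of finite rank and of irreducible non-spherical non-affine type is $\delta$-hyperbolic.
The main step is an estimate of the distance by a number of separating walls, with constants depending neither on the rank nor on the labels.
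This uniformity gives access to Coxeter groups of infinite rank.
We show that a sufficiently deep normal subgroup of a parabolic subgroup of the above type normally generates a free product of copies of itself in every ambient Coxeter group, the required depth being again an absolute constant.
It follows that, in an irreducible Coxeter group of arbitrary rank which is neither locally finite nor affine, every nontrivial normal subgroup is SQ-universal.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to prove that all Coxeter complexes and buildings of indefinite type have Gromov hyperbolic $1$-skeleta, with one and the same constant (Theorem \ref{thm:hyp}), and to apply this to normal subgroups of Coxeter groups of arbitrary rank.
Here \emph{indefinite} means irreducible, of finite rank, and neither finite nor affine.

The $1$-skeleton of the Coxeter complex of $W$ is essentially the Cayley graph of $W$ with respect to the union of the proper standard parabolic subgroups.
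It is a counterpart of the curve graph of a surface, with parabolic subgroups in the role of curve stabilizers.
Negative curvature in indefinite Coxeter groups was exhibited by Caprace and Fujiwara \cite{CF}, in the form of rank one elements.
Recently Cashen, Chu and Tao \cite{CCT1,CCT2} developed the analogy with mapping class groups, and proved in particular that the above graph is hyperbolic for each fixed indefinite $W$.
Their constants depend on the Coxeter system, as do those of the underlying results on walls, such as the Grid Lemma of Caprace and Przytycki (see \cite{CM}).
For curve graphs, the hyperbolicity constant was shown to be independent of the surface in \cite{Aou,Bow,CRS,HPW}.
Our theorem is the corresponding statement for Coxeter groups.
It also covers buildings of arbitrary thickness, for example those of Kac--Moody groups of indefinite type over any field.

One reason for seeking uniform constants is the case of infinite rank, where there are no essential elements and the methods of finite rank break down.
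Nuida \cite{Nui} overcame this obstacle for Paris's theorem \cite{Par} on direct indecomposability, by determining the centralizers of the normal subgroups generated by involutions.
It is natural to ask next how large the whole family of normal subgroups is.
In finite rank, an indefinite Coxeter group has a finite index subgroup mapping onto a nonabelian free group \cite{MV}.
Hence it is \emph{SQ-universal}: every countable group embeds in one of its quotients.
This passes to infinite rank when there is a retraction onto an indefinite parabolic subgroup, as in the right-angled case (see also \cite{PR} for graph products over infinite graphs).
But already the group of type $E_\infty$ has no finitely generated quotient of order greater than two, and is not acylindrically hyperbolic (Example \ref{ex:E}).

We prove that a normal subgroup $N$ of an indefinite parabolic subgroup $W_J$ is the intersection of $W_J$ with a normal subgroup of the ambient Coxeter group, whatever the latter is, as soon as $N\smallsetminus\{1\}$ misses a ball of an absolute radius in the above graph of $W_J$ (Theorem \ref{thm:filling}).
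We deduce that every nontrivial normal subgroup of an irreducible Coxeter group which is neither locally finite nor affine is SQ-universal (Theorem \ref{thm:SQ}).
In particular, a Coxeter group of any rank is either locally virtually abelian or SQ-universal.

All of this rests on Theorem \ref{thm:key}, which compares the distance between two chambers with the number of pairwise ``remote'' walls between them.
The idea of getting hyperbolicity from chains of well-separated walls is due to Genevois \cite{Gen}, and is used for Coxeter groups in \cite{CCT1}.
The difficulty here is to produce such chains when neither the rank, nor the labels, nor the number of pairwise crossing walls is bounded.
We do this by combining two gaps which hold in all Coxeter groups: a nonzero coefficient of a positive root is at least $1$, and the least eigenvalue of an indefinite Gram matrix is bounded away from $0$.
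No attempt is made to optimize the constants.

{\bf Contents.}
Section \ref{sec:prelim} fixes the notation, records the two gaps, and attaches a vertex of the Coxeter complex to each pair of parallel walls.
Section \ref{sec:main} states Theorem \ref{thm:key} and derives from it the uniform hyperbolicity (Section \ref{sec:hyp}), the theorem on normal closures (Section \ref{sec:filling}) and the SQ-universality (Section \ref{sec:SQ}).
Theorem \ref{thm:key} is proved in Section \ref{sec:chains}, which uses only Section \ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}
A constant is called \emph{absolute} if it does not depend on the Coxeter system.

\subsection{Roots and walls}
Our general references are \cite{Hum} and \cite{AB}.
Let $(W,S)$ be a Coxeter system, of any rank, with length function $\ell$.
It acts on the real vector space $V$ with basis $\Pi=\{\alpha_s\mid s\in S\}$, preserving the form given by $\ip{\alpha_s}{\alpha_t}=-\cos(\pi/m(s,t))$.
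Let $\Phi=\Phi^+\sqcup-\Phi^+$ be the root system and $s_\beta$ the reflection in $\beta\in\Phi$.
For $I\subset S$ we have the standard parabolic subgroup $W_I$, the subspace $V_I$, and the root system $\Phi_I=\Phi\cap V_I$ of $W_I$.
Let $I^\perp$ be the set of elements of $S\smallsetminus I$ commuting with $I$.

The elements of $W$ are also called \emph{chambers}.
For $\beta\in\Phi$ put $H(\beta)=\{w\in W\mid w^{-1}\beta\in\Phi^+\}$.
The partition $W=H(\beta)\sqcup H(-\beta)$ is called \emph{the wall $\beta$}.
Let $A(u,v)$ be the set of walls separating the chambers $u$ and $v$.
A minimal gallery from $u$ to $v$ crosses exactly these walls, once each.
If $w=t_1\cdots t_k$ is reduced, then $A(1,w)$ consists of the walls of the positive roots $\beta_j=t_1\cdots t_{j-1}\alpha_{t_j}$.
These roots span $V_{\{t_1,\dots,t_k\}}$, and
\begin{equation}\label{eq:telescope}
wz=z-2\sum_{j=1}^k\ip{z}{\alpha_{t_j}}\beta_j\qquad(z\in V).
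\end{equation}
The walls which \emph{cut} a coset $R=wW_I$, that is, separate two of its chambers, are those in $w\Phi_I$.
Each chamber $u$ has a projection $\proj_R(u)\in R$, such that $A(u,\proj_R(u))$ is the set of walls separating $u$ from the whole of $R$.

Write $\beta\prec\gamma$ if $H(\beta)\subsetneq H(\gamma)$.
A sequence $\beta_1\prec\dots\prec\beta_k$ is a \emph{chain}.
Two distinct walls are \emph{parallel} if they can be written as a chain.
Otherwise all four sets $H(\pm\beta)\cap H(\pm\gamma)$ are nonempty, and the walls \emph{cross}.
We use the following facts; (\ref{eq:dom}) and (\ref{eq:depth}) are from \cite{BrH}, and (\ref{eq:gap}) is from \cite{Bri}.
\begin{align}
&\text{For roots }\beta\ne\gamma,\text{ we have }\ip\beta\gamma\ge1\text{ if and only if }\beta\prec\gamma\text{ or }\gamma\prec\beta.\label{eq:dom}\\
&\text{If }\alpha_s\neq\beta\in\Phi^+\text{ and }\ip\beta{\alpha_s}>0,\text{ then }\ell(s_{s\beta})=\ell(s_\beta)-2.\label{eq:depth}\\
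&\text{Every nonzero coefficient of a positive root is at least }1.\label{eq:gap}
\end{align}
Thus two walls $\beta,\gamma$ cross if and only if $|\ip\beta\gamma|<1$.
In this case $s_\beta s_\gamma$ has finite order.

Now let $S$ be finite, and let $(\omega_s)$ be the basis of $V^*$ dual to $\Pi$.
The \emph{closure} of a chamber $w$ is the cone $\sum_s\mathbb R_{\ge0}\,w\omega_s$.
If $x$ lies in it and $w\in H(\beta)$, then $x(\beta)\ge0$.
The union of these cones, the Tits cone, is convex.
The stabilizer of a point $x$ in the closure of $1$ is generated by the $s\in S$ with $x(\alpha_s)=0$.
The points $y=w\omega_s$ are the \emph{vertices} of the Coxeter complex, and $\St(y)=wW_{S\smallsetminus\{s\}}$ is the set of chambers containing $y$.
Note that $y(\beta)$ is the coefficient of $\alpha_s$ in $w^{-1}\beta$.
So $y(\beta)=0$ if the wall $\beta$ cuts $\St(y)$, in which case we say that it \emph{passes through} $y$, and $|y(\beta)|\ge1$ otherwise.

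\subsection{The parabolic length}
Let $2\le|S|<\infty$.
The \emph{parabolic length} $\|w\|=\|w\|_S$ is the least $k$ such that $w$ is a product of $k$ elements of $\bigcup_{I\subsetneq S}W_I$.
Put $d(u,v)=\|u^{-1}v\|$.
This is the path metric of the graph $\widehat W$ in which two chambers are joined when they have a common vertex.
\emph{All distances between chambers below refer to $d$.}

We have $\|w\|\ge2$ if and only if every $s\in S$ occurs in the reduced words for $w$.
Along a gallery, the distance from a fixed chamber changes by at most $1$ at each step.
A product of standard parabolic subgroups is a lower set in the Bruhat order, by the subword property.
Hence:
\begin{equation}\label{eq:mono}
\text{If $p$ is on a minimal gallery from $u$ to $v$, then }d(u,p),\,d(p,v)\le d(u,v).
\end{equation}
Let $d(u,\beta)$ be the distance from $u$ to the set of chambers $w$ adjacent to the wall $\beta$, that is, with $w^{-1}\beta\in\pm\Pi$.
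By (\ref{eq:mono}), $d(u,\beta)\le d(u,v)$ for all $\beta\in A(u,v)$.

\begin{lem}\label{lem:coeff}
If $y$ is a vertex, $u\in\St(y)$ and $\beta\in\Phi$, then $d(u,\beta)\le y(\beta)^2+1$.
\end{lem}
\begin{proof}
We may assume that $u=1$, $y=\omega_s$ and $\beta\in\Phi^+$.
Put $c=y(\beta)$ and use induction on $\lceil c^2\rceil$.
If the $W_{S\smallsetminus\{s\}}$-orbit of $\beta$ meets $\Pi$, as it does when $c=0$, then $d(1,\beta)\le1$.
Otherwise the orbit consists of positive roots, and we take $\beta'$ in it with $\ell(s_{\beta'})$ minimal.
By (\ref{eq:depth}), $\ip{\beta'}{\alpha_t}\le0$ for $t\ne s$, so $1=\ip{\beta'}{\beta'}\le c\ip{\beta'}{\alpha_s}$.
Thus $c'=y(s\beta')$ satisfies $0\le c'\le c-2/c$, whence $c'^2\le c^2-2$.
Now $d(1,\beta)\le2+d(1,s\beta')\le c^2+1$.
\end{proof}

\subsection{Notes on indefinite Coxeter graphs}
In this subsection $S$ is arbitrary.
A subset $J\subset S$ is \emph{indefinite} if it is finite and connected, and the form on $V_J$ is not positive semidefinite.
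Equivalently, $W_J$ is indefinite in the sense of the Introduction.
Part (i) of the next lemma is a known spectral gap (cf.\ \cite{McM}).

\begin{lem}\label{lem:spectral}
There are absolute constants $0<\lambda\le1/2$ and $h$ such that the following hold for every indefinite $J$.\\
{\bf (i)} There is $\xi=\sum_{s\in J}\xi_s\alpha_s$ with $\xi_s>0$ and $\ip\xi{\alpha_s}\le-\lambda\xi_s$ for all $s\in J$.\\
{\bf (ii)} There are two roots in $\Phi_J^+$ with parallel walls, each having coefficient sum at most $h$.
\end{lem}
\begin{proof}
Let $I\subset J$ be minimal such that the form on $V_I$ is not positive semidefinite.
Then $I$ is connected and $|I|\ge3$.
The form on $V_I$ is nondegenerate, since otherwise $V_I$ would be the sum of its radical and some $V_{I\smallsetminus\{s\}}$.
So $I$ is of hyperbolic type in the sense of \cite[Section 6.8]{Hum}, and there are only finitely many such graphs with $|I|\ge4$ \cite[Section 6.9]{Hum}.

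{\bf (i)} If $|I|=3$, then the three values $m(s,t)$ can be lowered to $(2,3,7)$, $(2,4,5)$ or $(3,3,4)$.
By the Perron--Frobenius theorem, the least eigenvalue of the Gram matrix does not decrease when labels are lowered or vertices are deleted.
So the least eigenvalue for $J$ is at most the maximum of a fixed finite set of negative numbers.
Take for $\xi$ a positive eigenvector for this eigenvalue.

{\bf (ii)} Every infinite Coxeter group of finite rank has parallel walls \cite{BrH}, so only the case $I=\{r,s,t\}$ needs attention.
We give two roots with inner product at most $-1$ and coefficient sums at most $5$.
If a label is $\infty$, take two simple roots.
If $I$ is a triangle, take $\alpha_s$ and $t\alpha_r$.
Otherwise let $m(r,s)=2$ and $m(s,t)\le m(t,r)=q$.
If $m(s,t)\ge4$, the same two roots work.
If $m(s,t)=3$, then $q\ge7$, and we take $\alpha_s$ and $tr\alpha_t=(4\cos^2(\pi/q)-1)\alpha_t+2\cos(\pi/q)\alpha_r$.
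\end{proof}

\begin{lem}\label{lem:perron}
Let $J$ be indefinite, and let $z=\sum_{s\in S}z_s\alpha_s\in V$ with all $z_s\ge0$.\\
{\bf (i)} There is $s\in J$ with $\ip z{\alpha_s}\le-\lambda z_s$.\\
{\bf (ii)} If every nonzero $z_s$ is at least $1$ and $z\notin V_{J^\perp}$, then there is $s\in J$ with $\ip z{\alpha_s}\le-\lambda$.
\end{lem}
\begin{proof}
Part (i) follows from $\sum_{s\in J}\xi_s\ip z{\alpha_s}=\ip z\xi\le-\lambda\sum_{s\in J}\xi_sz_s$.
It gives (ii) if the support of $z$ contains $J$.
Otherwise, since $J$ is connected and $z\notin V_{J^\perp}$, some $s\in J$ outside the support is adjacent to the support.
Then $\ip z{\alpha_s}\le-1/2$.
\end{proof}

\subsection{Pairs of parallel walls}\label{sec:pairs}
In this subsection $S$ is indefinite.
Let $\gamma\prec\gamma'$ and $c=\ip\gamma{\gamma'}\ge1$.
Define $\gamma_k$ for $k\in\mathbb Z$ by
\begin{equation}\label{eq:rec}
\gamma_0=\gamma,\qquad\gamma_1=\gamma',\qquad\gamma_{k-1}+\gamma_{k+1}=2c\,\gamma_k.
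\end{equation}
Then $s_{\gamma_k}\gamma_{k-j}=-\gamma_{k+j}$.
It follows that the $\gamma_k$ are roots with $\gamma_k\prec\gamma_{k+1}$.
Moreover, up to sign, $\gamma_k$ is the image of $\gamma$ or $\gamma'$ under a word of length at most $|k|$ in $s_\gamma$ and $s_{\gamma'}$.

\begin{lem}\label{lem:step}
For every vertex $y$, either $y(\gamma)=y(\gamma')=0$ or $y(\gamma'-\gamma)\ge1$.
\end{lem}
\begin{proof}
Let $u\in\St(y)$.
Since only finitely many walls separate two chambers, $u\in H(\gamma_{j+1})\smallsetminus H(\gamma_j)$ for some $j$.
So $f(k)=y(\gamma_k)$ is nonpositive for $k\le j$ and nonnegative for $k>j$.
The second difference of $f$ at $k$ is $(2c-2)f(k)$, hence $f(k+1)-f(k)$ is smallest at $k=j$.
Therefore $f(1)-f(0)\ge|f(j)|+|f(j+1)|$.
By (\ref{eq:gap}) this is at least $1$ unless $f(j)=f(j+1)=0$, and then $f$ vanishes identically.
\end{proof}

Part (i) of the following lemma is known (see \cite{Fu}); we include the short argument.

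\begin{lem}\label{lem:centre}
Put $x=\ip{\gamma-\gamma'}{\,\cdot\,}\in V^*$.
There are a vertex $y$ and a chamber $a\in\St(y)$ such that, for all $\beta\in\Phi$:\\
{\bf (i)} $x$ lies in the closure of $a$.\\
{\bf (ii)} If $y(\beta)>0$, then $x(\beta)\ge\lambda y(\beta)$. In particular, $|x(\beta)|\ge\lambda|y(\beta)|$ in all cases.\\
{\bf (iii)} If $x(\beta)\ge2$, then $\gamma\prec\beta$ or $-\gamma'\prec\beta$.
\end{lem}
\begin{proof}
For $a\in H(\gamma')\smallsetminus H(\gamma)$, the roots $\eta=-a^{-1}\gamma$ and $\eta'=a^{-1}\gamma'$ are positive.
Choose $a$ so that $\ell(s_\eta)+\ell(s_{\eta'})$ is minimal and, subject to this, the coefficient sum of $z=\eta+\eta'$ is minimal.
After a translation we may assume $a=1$, so that $z=\gamma'-\gamma$.

{\bf (i)} Suppose that $\ip z{\alpha_s}>0$.
As $\ip z\eta=\ip z{\eta'}=1-c\le0$, we have $\alpha_s\ne\eta,\eta'$.
So $s\eta$ and $s\eta'$ are positive.
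By (\ref{eq:depth}), passing to them does not increase the sum of the lengths, while it decreases the coefficient sum.
This contradicts the choice of $a$.

{\bf (ii)} By Lemma \ref{lem:step}, each coefficient of $z\ne0$ is $0$ or at least $1$.
Lemma \ref{lem:perron} (ii) gives $s$ with $x(\alpha_s)\ge\lambda$.
Put $y=\omega_s$.
If $y(\beta)>0$, then $\beta$ is positive, and $x(\beta)\ge x(\alpha_s)y(\beta)$ by (i).

{\bf (iii)} Here $\beta$ is positive by (i), and $\ip\beta\gamma\ge1$ or $\ip\beta{-\gamma'}\ge1$.
The chamber $1$ lies in $H(\beta)$, but not in $H(\gamma)$ or $H(-\gamma')$.
So (\ref{eq:dom}) gives the assertion.
\end{proof}

We call such a vertex $y$ a \emph{centre} of the pair $\gamma\prec\gamma'$.
By (ii),
\begin{equation}\label{eq:cross}
\text{if a wall $\beta$ crosses both $\gamma$ and $\gamma'$, then }|y(\beta)|<2/\lambda.
\end{equation}

\begin{defn}
Two parallel walls $\gamma\prec\gamma'$ are \emph{remote} if $y(\gamma'-\gamma)\ge4/\lambda$ for every vertex $y$.
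Let $\rho(u,v)$ be the largest number of pairwise remote walls in $A(u,v)$.
\end{defn}
The other way of writing these walls as a chain is $-\gamma'\prec-\gamma$, which gives the same condition.

\begin{lem}\label{lem:remote}
{\bf (i)} $\rho(u,v)\le d(u,v)$.\\
{\bf (ii)} If $\gamma,\gamma'$ are remote, then no two parallel walls both cross $\gamma$ and $\gamma'$.
\end{lem}
\begin{proof}
All walls separating two chambers of $\St(y)$ pass through $y$, so no two of them are remote.
This gives (i).
In (ii), a centre $y$ of two such walls would satisfy $y(\gamma'-\gamma)<4/\lambda$ by (\ref{eq:cross}).
\end{proof}

\section{Main results}\label{sec:main}
\subsection{Uniform hyperbolicity}\label{sec:hyp}
Everything in this section is derived from the following converse of Lemma \ref{lem:remote} (i), whose proof is postponed to Section \ref{sec:chains}.

\begin{thm}\label{thm:key}
There is an absolute constant $C\ge1$ such that, for every indefinite Coxeter system $(W,S)$ and all $u,v\in W$,
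\[\rho(u,v)\le d(u,v)\le C\,(\rho(u,v)+1).\]
\end{thm}

A metric space is \emph{$\delta$-hyperbolic} if any four points satisfy
\[d(c_1,c_2)+d(c_3,c_4)\le\max\{d(c_1,c_3)+d(c_2,c_4),\,d(c_1,c_4)+d(c_2,c_3)\}+2\delta.\]
Graphs are given edges of length one.

\begin{thm}\label{thm:hyp}
There is an absolute constant $\delta$ such that, for every indefinite Coxeter system $(W,S)$, the following graphs are $\delta$-hyperbolic:\\
{\bf (i)} the Cayley graph $\widehat W$ of $W$ with respect to the union of its proper standard parabolic subgroups;\\
{\bf (ii)} the $1$-skeleton of every simplicial building of type $(W,S)$, in particular that of the Coxeter complex.
\end{thm}

These graphs are unbounded (see Lemma \ref{lem:WPD}).
We use the following criterion.

\begin{thm}[\cite{Bow}, Proposition 3.1]\label{thm:bowditch}
For each $k$ there is $\delta(k)$ with the following property.
Suppose that to any vertices $p,q$ of a connected graph there is assigned a connected subgraph $[p,q]$ containing them.
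Suppose that $[p,q]$ lies in the $k$-neighbourhood of $[p,r]\cup[r,q]$ for all $p,q,r$, and has diameter at most $k$ in the graph whenever $p,q$ are equal or adjacent.
Then the graph is $\delta(k)$-hyperbolic.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
{\bf (i)} Let $\mathcal N$ be the vertex set of the Niblo--Reeves cube complex \cite{NR}.
An element of $\mathcal N$ is a choice of one side of each wall, such that the chosen sides intersect pairwise and all but finitely many contain $1$.
We have $W\subset\mathcal N$ in the obvious way.
The set $\mathcal N$ is closed under the majority vote $\mu(p,q,r)$.
One can pass in $\mathcal N$ from $p$ to $q$ by reversing the walls separating them one at a time.

Let $\widehat{\mathcal N}$ be the graph on $\mathcal N$ in which two elements are joined unless they are separated by two remote walls.
Let $[p,q]$ be the full subgraph on those elements which agree with $p$ and $q$ wherever these two agree.
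It is connected, and has diameter at most $1$ if $p,q$ are equal or adjacent.

Let $o\in[p,q]$ and $r\in\mathcal N$.
A wall separating $o$ from $\mu(o,p,r)\in[p,r]$ separates $\{o,q\}$ from $\{p,r\}$.
A wall separating $o$ from $\mu(o,q,r)\in[r,q]$ separates $\{o,p\}$ from $\{q,r\}$.
So every wall of the first kind crosses every wall of the second kind.
By Lemma \ref{lem:remote} (ii), one of the two kinds contains no remote pair, so $o$ is within distance $1$ of $[p,r]\cup[r,q]$.
Hence $\widehat{\mathcal N}$ is $\delta(1)$-hyperbolic.

For $u,v\in W$, the proof of Lemma \ref{lem:remote} (i) gives $\rho(u,v)\le d_{\widehat{\mathcal N}}(u,v)\le d(u,v)$.
By Theorem \ref{thm:key}, $\widehat W\to\widehat{\mathcal N}$ is a quasi-isometric embedding with absolute constants.
As both spaces are geodesic, $\widehat W$ is $\delta_0$-hyperbolic for an absolute $\delta_0$ \cite[Theorem III.H.1.9]{BH}.

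{\bf (ii)} Join two chambers of the building when they have a common vertex, and let $d$ be the resulting metric.
The distance between two vertices in the $1$-skeleton differs by at most $1$ from the distance between chambers containing them.
So it is enough to treat $d$.
Retractions onto apartments do not increase $d$.
Hence each apartment is an isometric copy of $\widehat W$, and a retraction centred at a chamber $p$ preserves distances from $p$.

Let $c_1,\dots,c_4$ be chambers, and let $c_1=p_0,\dots,p_n=c_2$ be a geodesic inside an apartment.
Given a chamber $c$, retract it to this apartment with centre $p_t$, and apply (i) to its image and $p_t,c_1,c_2$.
This gives
\[d(c,p_t)\le\max\{d(c,c_1)-t,\ d(c,c_2)-n+t\}+2\delta_0.\]
The first term in the maximum minus the second equals $2(t(c)-t)$, where $t(c)=(d(c,c_1)-d(c,c_2)+n)/2$ lies in $[0,n]\cap\frac12\mathbb Z$.
By symmetry assume $t(c_4)\le t(c_3)$, and take $t=\lfloor t(c_3)\rfloor$.
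Adding the inequalities for $c_3$ and $c_4$, we get
\[d(c_3,c_4)+n\le d(c_1,c_3)+d(c_2,c_4)+4\delta_0+1.\qedhere\]
\end{proof}

\begin{rem}
The conclusion fails for the irreducible affine types of rank at least $3$, where $\widehat W$ is quasi-isometric to a Euclidean space of dimension at least $2$.
There is also no uniform constant for the types $I_2(m)$, where $\widehat W$ is a cycle of length $2m$.
\end{rem}

\subsection{Normal closures}\label{sec:filling}
We now allow arbitrary rank.
Note that the hypothesis on $N$ below involves only $(W_J,J)$, and not the ambient group.

\begin{thm}\label{thm:filling}
There is an absolute constant $D$ with the following property.
Let $(W,S)$ be a Coxeter system of arbitrary rank, $J\subset S$ an indefinite subset, and $N$ a normal subgroup of $W_J$ such that $\|g\|_J>D$ for all $1\ne g\in N$.
Then the normal closure $K$ of $N$ in $W$ is isomorphic to a free product of copies of $N$, and $K\cap W_{J\cup J^\perp}=N$.
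In particular, $W_J/N$ embeds in $W/K$.
\end{thm}

The proof uses the projection complexes of \cite{BBF}, through the following theorem of Clay, Mangahas and Margalit \cite[Theorem 1.6]{CMM}.
We quote it in the form of \cite[Theorem 1.3]{Bes}, where it is also noted that the constant depends only on $\theta$.

\begin{thm}\label{thm:spin}
For each $\theta>0$ there is $D\ge\theta$ with the following property.
Let a group act isometrically on the disjoint union of a family $\mathcal Y$ of metric spaces, permuting its members.
Let nonempty subsets $\pi_Y(X)\subset Y$ be given equivariantly for $X\ne Y$, and put $d_Y(X,Z)={\rm diam}(\pi_Y(X)\cup\pi_Y(Z))$.
Assume:\\
{\bf (P1)} ${\rm diam}\,\pi_Y(X)\le\theta$.\\
{\bf (P2)} For distinct $X,Y,Z$, if $d_X(Y,Z)>\theta$ then $d_Y(X,Z)\le\theta$.\\
{\bf (P3)} For any $X,Z$, only finitely many $Y$ satisfy $d_Y(X,Z)>\theta$.\\
Let $N_Y$ be subgroups such that $N_Y$ stabilizes $Y$, $N_{gY}=gN_Yg^{-1}$ for all $g$, and $d_Y(X,gX)>D$ for $X\ne Y$ and $1\ne g\in N_Y$.
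Then the group $K$ generated by the $N_Y$ is isomorphic to the free product of a subfamily of them.
Every element of $K$ either lies in some $N_Y$, or is loxodromic on the projection complex and so stabilizes no member of $\mathcal Y$.
\end{thm}

Projections of the kind used below appear, for a fixed group of finite rank, in \cite{CCT1,CCT2}.

\begin{proof}[Proof of Theorem \ref{thm:filling}]
Put $I=J\cup J^\perp$, so that $W_I=W_J\times W_{J^\perp}$.
To each coset $Y=wW_I$ we attach the set of roots $\Psi_Y=w\Phi_J$, the group $N_Y=wNw^{-1}$ and the space $Y/W_{J^\perp}$.
The last is identified with $W_J$ up to left translation, so it inherits the metric of $\widehat{W_J}$.
Let $\mathcal Y$ be the family of these spaces, indexed by the cosets.

For $u\in W$, let $\pi_Y(u)$ be the image of $\proj_Y(u)$ in $Y/W_{J^\perp}$, and let $d_Y(u,v)$ be the distance between $\pi_Y(u)$ and $\pi_Y(v)$.
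The walls of $W_J$ separating these two points correspond to the walls in $\Psi_Y$ separating $u$ from $v$.
In particular,
\begin{equation}\label{eq:span}
\text{if }d_Y(u,v)\ge2,\text{ then the roots in $\Psi_Y$ whose walls lie in $A(u,v)$ span }wV_J.
\end{equation}
For a coset $X\ne Y$ put $\pi_Y(X)=\{\pi_Y(u)\mid u\in X\}$.
We need two claims, the first of which goes back to \cite{Deo}.

{\bf Claim 1.} If $X\ne Y$, then $\Psi_Y$ is not contained in the span of the roots whose walls cut $X$.

After a translation, $X=W_I$ and $Y=wW_I$, where $w\ne1$ is the shortest element of $W_Iw$.
Take $s$ with $w^{-1}\alpha_s$ negative; then $s\notin I$.
The vector $\xi\in V_J$ of Lemma \ref{lem:spectral} satisfies $\ip\xi{\alpha_t}\le0$ for all $t\in S$, and $\ip\xi{\alpha_s}<0$.
Hence $\ip{w\xi}{\alpha_s}\ge0$, and so $\ip{w\xi-\xi}{\alpha_s}>0$.
By (\ref{eq:telescope}), $w\xi-\xi$ has nonnegative coefficients, so its coefficient of $\alpha_s$ is positive.
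Thus $w\xi\notin V_I$, as required.

{\bf Claim 2.} If a wall $\beta$ separates $Y$ from both $u$ and $v$, then $d_Y(u,v)\le2C$.

We may assume $Y=W_I\subset H(\beta)$, so $\beta\in\Phi^+\smallsetminus\Phi_I$.
After translating by an element of $W_J$ which minimizes $\ell(s_\beta)$, we have $\ip\beta{\alpha_t}\le0$ for all $t\in J$.
By Lemma \ref{lem:perron} (ii), $\ip\beta{\alpha_s}\le-\lambda$ for some $s\in J$.
Therefore $|\ip\beta\gamma|\ge\lambda|\omega_s(\gamma)|$ for all $\gamma\in\Phi_J$, where $\omega_s$ is regarded as a vertex for $W_J$.
If $\gamma\in\Phi_J$ separates $u$ from $v$, then it crosses $\beta$, because it also cuts $Y$.
So $|\omega_s(\gamma)|<1/\lambda$.
No two such walls are remote in $W_J$, and Theorem \ref{thm:key} gives the claim.

We check the axioms with $\theta=2C+2$.
By (\ref{eq:span}) and Claim 1, ${\rm diam}\,\pi_Y(X)\le1$, which gives (P1).

For (P2), let $d_X(Y,Z)>\theta$ and $v\in Z$.
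Then $d_X(\proj_Y(v),v)>0$, so some wall $\beta\in\Psi_X$ separates $v$ from $\proj_Y(v)$, and hence from $Y$.
As $\beta$ cuts $X$, some $u\in X$ lies on the same side of $\beta$ as $v$.
By Claim 2, $d_Y(X,Z)\le d_Y(u,v)+2\le\theta$.

For (P3), fix $u\in X$ and $v\in Z$.
If $d_Y(X,Z)>\theta$, then $d_Y(u,v)\ge2$.
Since $A(u,v)$ is finite, (\ref{eq:span}) leaves finitely many possibilities for the span of $\Psi_Y$.
This span determines $Y$ by Claim 1.

Let $D$ be the constant of Theorem \ref{thm:spin} for this $\theta$.
An element $1\ne g\in N$ moves each $p\in W_J$ by $\|p^{-1}gp\|_J>D$, so the family $(N_Y)$ satisfies the hypothesis of that theorem.
This gives the first assertion.
If $1\ne g\in K\cap W_I$, then $g$ stabilizes $Y=W_I$, so $g\in N_X$ for some $X$.
If $X\ne Y$, then $D<d_X(Y,gY)\le1$, which is absurd.
Hence $g\in N$.
\end{proof}

\subsection{SQ-universality}\label{sec:SQ}
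To apply Theorem \ref{thm:filling} we need a supply of subgroups $N$.
Let a group $P$ act on a hyperbolic graph.
An element $g\in P$ is \emph{loxodromic} if $d(u,g^nu)$ grows linearly in $n$.
It is moreover \emph{WPD} if for all $u$ and $r$ there is $n$ such that only finitely many elements of $P$ move both $u$ and $g^nu$ by at most $r$.
A group is \emph{acylindrically hyperbolic} if it is not virtually cyclic and has such an action and such an element \cite[Theorem 1.2]{Osi}.
We use the following known facts.

{\bf (F1)} If $g$ is a loxodromic WPD element and $D>0$, then for some $n\ge1$ the normal closure of $g^n$ is free, and its nontrivial elements have translation length greater than $D$ (\cite[Theorem 5.3, Proposition 6.34]{DGO}; see also \cite{Lon}).

{\bf (F2)} Acylindrically hyperbolic groups are SQ-universal \cite[Theorem 8.1]{DGO}.
Their infinite normal subgroups are acylindrically hyperbolic, and are not direct products of two infinite groups \cite[Corollary 1.5 and Section 7]{Osi}.

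{\bf (F3)} Let $P$ be finitely generated and acylindrically hyperbolic, with no nontrivial finite normal subgroup.
Then any nontrivial normal subgroup of $P$ maps onto some acylindrically hyperbolic quotient of $P$.
(This is \cite[Theorem 1.5]{Hul} applied to a finite generating set, such a subgroup being suitable in the sense of that paper.)

The acylindrical hyperbolicity in the next lemma is known (cf.\ \cite{CF,CCT1}).
What we need is that it is witnessed by $\widehat W$.

\begin{lem}\label{lem:WPD}
If $(W,S)$ is indefinite, then $W$ has a loxodromic WPD element for its action on $\widehat W$.
Moreover, $W$ is acylindrically hyperbolic and has no nontrivial finite normal subgroup.
\end{lem}
\begin{proof}
By \cite[Corollary F]{CM}, there are two reflections not lying in a common proper parabolic subgroup.
Since every finite subgroup lies in a finite parabolic subgroup, their walls are parallel, say $\gamma\prec\gamma'$.
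They pass through no common vertex, and by (\ref{eq:rec}) the same holds for each pair $\gamma_k,\gamma_{k+1}$.
By Lemma \ref{lem:step}, $\gamma_k$ and $\gamma_l$ are remote when $l-k\ge4/\lambda$.
The element $g=s_{\gamma'}s_\gamma$ sends $\gamma_k$ to $\gamma_{k+2}$.
So $\rho(u,g^nu)$ grows linearly, and $g$ is loxodromic.

Given $u$ and an integer $r$, take $v=g^nu$ with $\rho(u,v)\ge2r+2$.
Suppose that $w$ moves $u$ and $v$ by at most $r$.
By Lemma \ref{lem:remote} (i), two remote walls $\eta\prec\eta'$ of $A(u,v)$ also separate $wu$ from $wv$.
Then $w^{-1}\eta$ and $w^{-1}\eta'$ lie in the finite set $A(u,v)$.
So it is enough to show that $z=\eta'-\eta$ has finite stabilizer.

By Lemma \ref{lem:centre} we may assume $\ip z{\alpha_s}\le0$ for all $s$.
The stabilizer then lies in $W_I$, where $I=\{s\mid\ip z{\alpha_s}=0\}\ne S$.
All coefficients of $z$ are positive, by remoteness.
Let $I'$ be a component of $I$, and $z'$ the part of $z$ supported on $I'$.
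Then $\ip{z'}{\alpha_s}\ge0$ for all $s\in I'$, with at least one strict inequality because $S$ is connected.
Pairing $z'$ with a positive eigenvector for the least eigenvalue of the Gram matrix of $I'$, we see that this eigenvalue is positive.
Hence $W_I$ is finite, and $g$ is WPD.

Finally, $W$ is not virtually cyclic \cite{MV}.
The smallest parabolic subgroup containing a finite normal subgroup is finite and normal, so it is trivial by irreducibility.
\end{proof}

\begin{thm}\label{thm:SQ}
Let $W$ be an irreducible Coxeter group of arbitrary rank which is neither locally finite nor affine, and let $G\ne1$ be a normal subgroup of $W$.
Then for every countable group $Q$ there is a free normal subgroup $K$ of $W$, contained in $G$, such that $Q$ embeds in $G/K$.
In particular, $G$ is SQ-universal.
\end{thm}
\begin{proof}
Some finite connected subset of $S$ generates an infinite group, and any larger finite connected subset is indefinite.
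Since $W$ is irreducible and not affine, we can choose an indefinite $J\subset S$ such that $P=W_J$ meets $G$ nontrivially.

By Lemma \ref{lem:WPD} and (F1), $P$ has a free normal subgroup $N_0\ne1$ with $\|g\|_J>D$ for all $1\ne g\in N_0$.
The normal subgroups $G\cap P$ and $N_0$ of $P$ are infinite, so by (F2) their intersection $N_1$ is nontrivial.
By (F3) and (F2), there is a normal subgroup $M$ of $P$ such that $N_1M=P$ and $Q$ embeds in $P/M$.

Put $N=N_1\cap M$, and let $K\subset G$ be its normal closure in $W$.
By Theorem \ref{thm:filling}, $K$ is free and $K\cap P=N$.
Hence $P/M\simeq N_1/N$ embeds in $G/K$.
\end{proof}

\begin{cor}
A Coxeter group of arbitrary rank is either locally virtually abelian or SQ-universal.
\end{cor}
\begin{proof}
The first case holds if every irreducible component is locally finite or affine.
Otherwise the group maps onto a component to which Theorem \ref{thm:SQ} applies.
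\end{proof}

\begin{exmp}\label{ex:E}
Let $W$ be of type $E_\infty$, whose graph is obtained by prolonging the longest arm of $E_8$ indefinitely.
Each finitely generated subgroup of $W$ is centralized by an infinite locally finite standard parabolic subgroup, so $W$ is not acylindrically hyperbolic.
For the same reason, some generator becomes central in any finitely generated quotient.
As all generators are conjugate, such a quotient has order at most $2$.
Nevertheless, every nontrivial normal subgroup of $W$ is SQ-universal.
\end{exmp}

\section{Chains of remote walls}\label{sec:chains}
It remains to prove the upper bound in Theorem \ref{thm:key}.
Throughout this section $(W,S)$ is indefinite.
We show that distant chambers are separated by two parallel walls, then by a chain of three, and finally by a long chain of remote walls.

\subsection{Divergence of parallel walls}
The following lemma says that two parallel walls can be close to each other only near a centre.

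\begin{lem}\label{lem:div}
For each $r\ge0$ there is a number $F(r)$, independent of the Coxeter system, with the following property.
If $y$ is a centre of $\gamma\prec\gamma'$ and $d(u,\gamma),d(u,\gamma')\le r$, then every chamber of $\St(y)$ is within $F(r)$ of $u$.
Consequently, the set of chambers within $r$ of both of two parallel walls has diameter at most $2F(r)$.
\end{lem}
\begin{proof}
Put $n=\lceil2/\lambda\rceil$, and let $\gamma_k$ be as in (\ref{eq:rec}).
Both $s_\gamma$ and $s_{\gamma'}$ move $u$ by at most $2r+1$, so $d(u,\gamma_k)\le|k|(2r+1)+r$.
Hence there are chambers $p\in H(\gamma_{1-n})$ and $q\in H(-\gamma_n)$ within $r'=(n+1)(2r+1)$ of $u$.

We claim that $H(\beta)$ contains $p$ or $q$ whenever $y(\beta)>0$.
The numbers $e_k=\ip{\gamma_k-\gamma_{k+1}}\beta$ satisfy $e_{k-1}+e_{k+1}=2ce_k$ with $c\ge1$, and $e_0\ge\lambda$ by Lemma \ref{lem:centre} (ii).
So $e_1\ge e_0$ or $e_{-1}\ge e_0$.
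By induction, either $e_0\le e_1\le e_2\le\cdots$ or $e_0\le e_{-1}\le e_{-2}\le\cdots$.
Summing $n$ terms, we get
\[\ip{\gamma_0-\gamma_n}\beta\ge2\quad\text{or}\quad\ip{\gamma_{1-n}-\gamma_1}\beta\ge2.\]
The claim now follows from Lemma \ref{lem:centre} (iii), applied to $\gamma_0\prec\gamma_n$ or to $\gamma_{1-n}\prec\gamma_1$.

Let $p'=\proj_{\St(y)}(p)$.
Each wall in $A(p,p')$ has a root $\beta$ with $y(\beta)>0$ and $p\notin H(\beta)$.
By the claim, $A(p,p')\subset A(p,q)$, so $p'$ lies on a minimal gallery from $p$ to $q$.
Then $d(p,p')\le2r'$ by (\ref{eq:mono}), and we may take $F(r)=3r'+1$.
\end{proof}

\subsection{Chains of two and three walls}
\begin{lem}\label{lem:two}
There is an absolute integer $C_1$ such that $A(u,v)$ contains two parallel walls whenever $d(u,v)\ge C_1$.
\end{lem}
\begin{proof}
Suppose that $d(u,v)\ge4$ and that the walls of $A(u,v)$ cross pairwise.
We bound $d(u,v)$.
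Let $B$ be the set of roots, of both signs, of these walls, so that $|\ip\beta{\beta'}|\le1$ for $\beta,\beta'\in B$.
Fix a minimal gallery from $u$ to $v$.
Call a chamber $p$ on it \emph{inner} if $d(u,p)\ge2$ and $d(p,v)\ge2$.

{\bf Step 1.} \emph{If $p$ is inner and $s\in S$, then $p\alpha_s$ is a linear combination of elements of $B$ whose coefficients have absolute values summing to at most $5$.}

After a translation, $p=1$.
The letter $s$ occurs in the word of the gallery both before and after $p$.
So this word has a factor $s\,w_1w_2\,s$ with $w_1,w_2\in W_{S\smallsetminus\{s\}}$, where $p$ is reached between $w_1$ and $w_2$.
The two letters $s$ correspond to the distinct walls $w_1^{-1}\alpha_s$ and $w_2\alpha_s$ of $A(u,v)$.
Putting $\varphi(g)=\ip{\alpha_s}{g\alpha_s}$, we obtain $\varphi(w_1w_2)>-1$.

For a reduced word $g=t_1\cdots t_k\in W_{S\smallsetminus\{s\}}$, formula (\ref{eq:telescope}) gives
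\[g\alpha_s=\alpha_s+\sum_jc_j\beta_j,\qquad\varphi(g)=1+\sum_jc_j\ip{\alpha_s}{\beta_j},\]
where $c_j=-2\ip{\alpha_s}{\alpha_{t_j}}\ge0$ and $\ip{\alpha_s}{\beta_j}\le0$.
So $\varphi$ does not increase when a reduced word in $S\smallsetminus\{s\}$ is extended on the right.
The same holds on the left, since $\varphi(g)=\varphi(g^{-1})$.
Therefore $\varphi(w_2)\ge\varphi(w_1w_2)>-1$.

Apply the formulas to $g=w_2$, using a reduced word which begins with a reduced word for the projection $w'$ of $w_2$ to $W_{\{s\}^\perp}$.
For $j\le\ell(w')$ we have $c_j=0$.
For $j>\ell(w')$ we have $\beta_j\notin\Phi_{\{s\}^\perp}$, so the support of $\beta_j$ contains a neighbour of $s$, and $\ip{\alpha_s}{\beta_j}\le-1/2$ by (\ref{eq:gap}).
Hence $\sum_jc_j<4$.
The set $A(1,w_2)\subset A(u,v)$ does not depend on the reduced word, so all $\beta_j$ lie in $B$.
Thus $\alpha_s=w_2\alpha_s-\sum_jc_j\beta_j$ is the required expression.

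{\bf Step 2.} Fix an inner chamber $p'$, and let $\eta$ be either of the two roots in Lemma \ref{lem:spectral} (ii).
Let $p$ be any inner chamber, and $\beta$ the positive one of the roots $\pm p^{-1}p'\eta$.
By Step 1,
\[|\ip\beta{\alpha_s}|=|\ip{p'\eta}{p\alpha_s}|\le25h\quad\text{for all }s\in S.\]
By Lemma \ref{lem:perron} (i), some coefficient of $\beta$ is at most $25h/\lambda$.
So Lemma \ref{lem:coeff} gives $d(p,p'\eta)=d(1,\beta)\le r_1$, where $r_1=(25h/\lambda)^2+1$.

Thus all inner chambers are within $r_1$ of two fixed parallel walls.
There are inner chambers at distances $2$ and $d(u,v)-2$ from $u$.
By Lemma \ref{lem:div}, $d(u,v)\le2F(r_1)+4$.
\end{proof}

If $d(u,v)\ge C_1$, we can apply the lemma to $u$ and a chamber at distance exactly $C_1$ from $u$ on a minimal gallery to $v$.
Hence:
\begin{equation}\label{eq:near}
\text{If }d(u,v)\ge C_1,\text{ then $A(u,v)$ contains two parallel walls within $C_1$ of $u$.}
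\end{equation}
From now on put $r_2=(2/\lambda)^2+1$.

\begin{lem}\label{lem:bounded}
There is an absolute constant $C_2$ with the following property.
If some vertex $y$ satisfies $|y(\beta)|\le2/\lambda$ for all $\beta\in A(u,v)$, then $d(u,v)\le C_2$.
\end{lem}
\begin{proof}
Assume $d(u,v)\ge C_1$, and let $w\in\St(y)$.
By Lemma \ref{lem:coeff}, all walls of $A(u,v)$ are within $r_2$ of $w$.
By (\ref{eq:near}) and Lemma \ref{lem:div}, $d(u,w)\le2F(C_1+r_2)$.
The same bound holds for $d(v,w)$.
\end{proof}

\begin{lem}\label{lem:three}
There is an absolute integer $C_3$ such that $A(u,v)$ contains a chain of three walls whenever $d(u,v)\ge C_3$.
\end{lem}
\begin{proof}
Suppose that $d(u,v)\ge C_1$ and that there is no such chain.
By (\ref{eq:near}), $A(u,v)$ contains walls $\gamma\prec\gamma'$ within $C_1$ of $u$, and walls $\eta\prec\eta'$ within $C_1$ of $v$.
We choose the signs so that $u\in H(\gamma)\cap H(\eta)$ and $v\in H(-\gamma')\cap H(-\eta')$.
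Let $(x,y,a)$ and $(x',y',a')$ be the data given by Lemma \ref{lem:centre} for these two pairs.
By Lemma \ref{lem:div}, $d(u,a)$ and $d(v,a')$ are at most $F(C_1)$.

No root $\beta$ satisfies both $x(\beta)\ge2$ and $x'(-\beta)\ge2$.
Indeed, by Lemma \ref{lem:centre} (iii), $H(\beta)$ would properly contain $H(\gamma)$ or $H(-\gamma')$, and $H(-\beta)$ would properly contain $H(\eta)$ or $H(-\eta')$.
Neither $u$ nor $v$ lies on both sides of $\beta$.
So we would have $\gamma\prec\beta\prec\eta'$ or $\eta\prec-\beta\prec\gamma'$, a chain of three walls in $A(u,v)$.

Since the Tits cone is convex, $x+x'$ lies in the closure of some chamber $m$.
Consider a wall $\beta\in A(a,m)$, with $a\in H(\beta)$.
Then $x(\beta)\ge0$ and $x(\beta)+x'(\beta)\le0$, that is, $0\le x(\beta)\le x'(-\beta)$.
By the previous paragraph $x(\beta)<2$, so $|y(\beta)|\le2/\lambda$.
Lemma \ref{lem:bounded} gives $d(a,m)\le C_2$, and by symmetry $d(a',m)\le C_2$.
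Hence $d(u,v)\le2F(C_1)+2C_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}
Fix a minimal gallery from $u$ to $v$.
Represent each wall of $A(u,v)$ by the root $\beta$ with $u\in H(\beta)$.
Then two parallel walls of $A(u,v)$ are related by $\prec$ in the order in which the gallery crosses them.

For each chamber $p$ on the gallery with $d(p,v)\ge C_3$, choose a later chamber $p^+$ with $d(p,p^+)=C_3$.
By Lemma \ref{lem:three}, choose a chain
\[\beta_p^-\prec\beta_p\prec\beta_p^+\quad\text{in }A(p,p^+).\]
These three walls are within $C_3$ of $p$.
Put $r_3=F(C_3)+r_2$, and fix an absolute integer $L$ greater than $C_3$ and $2F(C_3+r_3+1)$.

{\bf Claim 1.} If $m$ lies on the gallery and $d(m,\beta_p)\le r_3$, then $d(m,p)<L$.

If $m$ is between $p$ and $p^+$, then $d(m,p)\le C_3$.
Suppose that $m$ precedes $p$, so $m\in H(\beta_p^-)$.
Within $r_3+1$ of $m$ there is a chamber outside $H(\beta_p)$, hence outside $H(\beta_p^-)$.
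So $d(m,\beta_p^-)\le r_3+1$.
Now both $m$ and $p$ are within $C_3+r_3+1$ of the parallel walls $\beta_p^-$ and $\beta_p$, and Lemma \ref{lem:div} applies.
If $m$ follows $p^+$, argue in the same way with $\beta_p^+$.

{\bf Claim 2.} If $p$ precedes $q$, $d(p,q)\ge2L$ and $d(q,v)\ge C_3$, then $\beta_p\prec\beta_q$.

Take $m$ between $p$ and $q$ with $d(p,m)=L$, so that $d(m,q)\ge L$.
By (\ref{eq:mono}), $m^+$ is defined, and $p,p^+,m,m^+,q$ occur in this order.
If one of the walls $\beta_m^-,\beta_m,\beta_m^+$ is parallel to both $\beta_p$ and $\beta_q$, the claim follows by transitivity.
Otherwise some $\beta\in\{\beta_p,\beta_q\}$ crosses two of these three walls.
Let $y$ be a centre of those two.
Then $|y(\beta)|<2/\lambda$ by (\ref{eq:cross}), and Lemmas \ref{lem:div} and \ref{lem:coeff} give $d(m,\beta)\le F(C_3)+r_2=r_3$.
This contradicts Claim 1.

{\bf Conclusion.}
Put $n=\lfloor d(u,v)/4L\rfloor$.
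For $0\le k<n$, choose $p_k$ on the gallery with $d(u,p_k)=4Lk$, and a later chamber $q_k$ with $d(p_k,q_k)=2L$.
Since $d(u,q_k)\le4Lk+2L$, the chamber $q_k$ is at distance at least $2L$ from $v$.
For $k<n-1$, it also precedes $p_{k+1}$ and is at distance at least $2L$ from it.
By Claim 2,
\[\beta_{p_0}\prec\beta_{q_0}\prec\beta_{p_1}\prec\beta_{q_1}\prec\dots\prec\beta_{p_{n-1}}\prec\beta_{q_{n-1}}.\]

Let $y$ be any vertex, and $w\in\St(y)$.
By Lemma \ref{lem:step}, the values of $y$ are nondecreasing along this chain, and $y(\beta_{q_k}-\beta_{p_k})\ge1$ unless both walls pass through $y$.
In the exceptional case, both $w$ and $p_k$ are within $3L$ of these two walls, so Lemma \ref{lem:div} gives $|4Lk-d(u,w)|\le2F(3L)$.
This happens for at most $M_0=F(3L)/L+1$ values of $k$.
Therefore
\[y(\beta_{p_l}-\beta_{p_k})\ge l-k-M_0\qquad(0\le k<l<n).\]
Put $M=\lceil M_0+4/\lambda\rceil$.
Then the walls $\beta_{p_k}$ with $k$ divisible by $M$ are pairwise remote, so $\rho(u,v)\ge n/M$.
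Hence $d(u,v)<4L(n+1)\le4LM(\rho(u,v)+1)$.
Together with Lemma \ref{lem:remote} (i), this proves Theorem \ref{thm:key} with $C=4LM$.\qed

\end{document}
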